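\documentclass[pre,twocolumn,aps,floatfix]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\sech}{\operatorname{sech}}

\begin{document}

\title{Growth exponents of self-induced aggregation in Brownian particles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the late-time kinetics of Brownian particles that drift towards the more crowded side of their neighborhood. Simulations of this model have given a growth exponent close to $0.2$ that decreases with the noise $D$, and no theory has accounted for it. We show that large clusters are linearly stable for every $0<D<1$, and we compute their diffusion coefficient. They cannot lose single particles, but they evaporate bound pairs at a rate proportional to $m^{2-2/D}$, where $m$ is their mass. For the resulting cluster dynamics we prove upper and lower bounds with matching exponents, without a scaling hypothesis. For $D<2/3$ the typical mass grows as $t^{1/3}$ and the number of clusters decays as $t^{-1/3}$. For $2/3\le D<1$ these laws become $t^{D/2}$ and $t^{-(1-D)}$, up to logarithms. The aggregating phase thus contains a second transition, at $D=2/3$, above which single-scale scaling fails.
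\end{abstract}

\maketitle

\section{Introduction}

Many physical and chemical systems evolve by gathering small units into clusters of increasing size. The typical size often grows as a power of time, and the exponent identifies the mechanism that transports the mass \cite{Leyvraz}. Similar questions arise for groups of living organisms \cite{Okubo}. There, however, an individual usually responds to relative changes of a signal rather than to absolute ones \cite{KS}. The interactions are then neither additive nor reciprocal, and there is no free energy from which to read the kinetics.

A minimal model of this kind was introduced by Cecconi, Marsili, Banavar and Maritan \cite{CMBM} as a nonlinear Fokker-Planck equation. They found a localized stationary solution for noise below the threshold $D_c=1$. Cecconi, Gonnella and Saracco \cite{CGS} simulated the corresponding particle system. They reported that the number of clusters decays as $t^{-z}$, with $z\simeq0.2$ at $D=0.05$, that $z$ decreases as $D$ approaches $D_c$, and that the mass distribution scales with the mean mass. They also remarked that Smoluchowski's theory does not explain these exponents. Ghosh, Sen and Bag \cite{Ghosh} extended the simulations to colored noise. To our knowledge the exponents have never been calculated.

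More is known about models in which the cluster rates are given from the start. In one dimension, coalescing clusters with diffusion coefficient proportional to $1/m$ grow as $t^{1/3}$ \cite{Kang,Hellen,Kona}. For immobile clusters that release particles at a rate $m^{-\gamma}$, Aar\~ao Reis and Stinchcombe \cite{Reis} obtained the law $(t/\ln t)^{1/(2+\gamma)}$ from scaling arguments and simulations. They also observed that free particles outnumber the large clusters when $\gamma<1$. For Brownian particles with reciprocal pair forces, descriptions in terms of moving clusters, with or without mass exchange, were developed in Refs.~\cite{Pototsky,Garnier,Gerber}.

In this paper we derive the cluster rates from the microscopic equations of Ref.~\cite{CGS} and then solve for the exponents. We find that the mass $M$ of the cluster containing a typical particle and the total number of clusters $N_c$ obey
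\begin{align}
M&\sim t^{z}, & z&=\max\{1/3,\,D/2\},\label{eq:z}\\
N_c&\sim t^{-z'}, & z'&=\min\{1/3,\,1-D\},\label{eq:zp}
\end{align}
for $0<D<1$, independently of the density. In particular the value $0.2$ is not asymptotic. The dependence on $D$ comes from a process that the mean-field equation does not contain, the evaporation of bound pairs.

The derivation has two parts. The passage from particles to clusters is an asymptotic calculation to leading order at large mass, and we do not claim it as a theorem. It takes from the simulations \cite{CGS} two qualitative facts: the system breaks up into separated clusters, and clusters in contact merge. The linear stability of a cluster and the growth laws of the cluster dynamics are proved.

Section II presents the model and the properties of an isolated cluster. Section III derives the evaporation rate and the growth laws, and Sec.~IV contains the conclusions. The two proofs are in the appendices.

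\section{Model and Isolated Clusters}

In units where the sensing distance and the maximal speed equal one, the particles move according to \cite{CGS}
\begin{equation}
\dot x_i=\frac{\partial\ln\phi_i}{\partial x_i}+\sqrt{2D}\,\xi_i ,
\qquad
\phi_i=\sum_{j\ne i}e^{-|x_i-x_j|},
\label{eq:model}
\end{equation}
where the $\xi_i$ are independent unit white noises. We consider $N$ particles on a ring of length $L$, and let $L\to\infty$ at fixed mean density $\bar\rho$ before $t\to\infty$.

The normalization of the drift has two exact consequences. First, a particle that has all the others on one side moves towards them with unit speed, however far they are. A single particle therefore cannot escape from a cluster. Second, two isolated particles form a permanent bound state, which we call a dimer. Their separation $s$ has the stationary density $e^{-s/D}/D$, and their midpoint diffuses freely with coefficient $D/2$.

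A cluster of $m\gg1$ particles is described by the fluctuating density equation \cite{Dean}
\begin{equation}
\partial_t\rho=-\partial_x\big(J+\sqrt{2D\rho}\,\eta\big),
\qquad
J=\rho\,\frac{\phi'}{\phi}-D\rho',
\label{eq:dean}
\end{equation}
where $\phi-\phi''=2\rho$ and $\eta$ is a space-time white noise. In the core of the cluster the noise has relative size $m^{-1/2}$, and the restriction $j\neq i$ is a correction of order $1/m$. The noiseless stationary solution is \cite{CMBM}
\begin{equation}
\rho_s=\rho_0\sech^{p+2}\frac xp,
\qquad
\phi_s=\frac{2p\rho_0}{p+1}\sech^{p}\frac xp ,
\label{eq:profile}
\end{equation}
with
$$
p=\frac{2D}{1-D},\qquad \rho_0=\frac{m}{p\,I(p+2)},
$$
and $I(s)=\int_{-\infty}^{\infty}dx\,\sech^s x$. For large $x$ it behaves as
\begin{equation}
\rho_s\simeq a\,m\,e^{-x/D},\qquad \phi_s\simeq\zeta\,m\,e^{-x},
\label{eq:tails}
\end{equation}
where $a=2^{p+2}/[pI(p+2)]$ and $\zeta=ap/(2p+2)$.

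This profile is linearly stable for all $0<D<1$. Appendix A maps the linearized equation exactly onto a birth-and-death process. It shows that a localized perturbation relaxes exponentially to a change of mass plus a translation. Mass and position are thus the only slow variables of a cluster.

The motion of the position follows by projecting the noise on the translation mode, as is done for noisy fronts \cite{Meerson}. The linearized operator is not self-adjoint, but the required left null vector can be found exactly. Since the kernel is even, $\int\rho\,\phi'=0$, and so
\begin{equation}
\int dx\,\phi J=(1+D)\int dx\,\rho\,\phi'=0
\label{eq:identity}
\end{equation}
for every localized density. The current vanishes at $\rho_s$, so the first variation of Eq.~\eqref{eq:identity} is $\int\phi_s\,\delta J=0$. With $\psi(x)=\int_0^x\phi_s$, the linearization of Eq.~\eqref{eq:dean} then gives
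$$
\frac{d}{dt}\int dx\,\psi\,\delta\rho=\int dx\,\phi_s\sqrt{2D\rho_s}\,\eta .
$$
A shift by $X$ corresponds to $\delta\rho=-X\rho_s'$, for which $\int\psi\,\delta\rho=X\int\rho_s\phi_s$. Hence $X$ is a Brownian motion with coefficient
\begin{equation}
D_m=D\,\frac{\int\rho_s\phi_s^2}{(\int\rho_s\phi_s)^2}=\frac{\kappa D}{m},
\label{eq:Dm}
\end{equation}
where
\begin{equation}
\kappa=\frac{I(p+2)\,I(3p+2)}{I(2p+2)^2}.
\label{eq:kappa}
\end{equation}
The omitted terms produce no mean drift, by reflection symmetry, and their fluctuations are of higher order in $m^{-1/2}$. Reciprocal forces would give $\kappa=1$. Here $\kappa$ tends to $1$ as $D\to0$, equals $15/14$ at $D=1/2$, and tends to $2/\sqrt3$ as $D\to1$.

The same projection gives the attraction by a cluster of mass $m'$ at a large distance $\Delta$ on the right. Its field $\phi_e=\zeta m'e^{x-\Delta}$ adds the current $\rho_s(\phi_e/\phi_s)'$. Using $\rho_s\phi_s'/\phi_s=D\rho_s'$ and $\int\rho_se^x=\zeta m$, we obtain
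\begin{equation}
\dot X=\frac{(1+D)\,\zeta^2mm'}{\int\rho_s\phi_s}\,e^{-\Delta}.
\label{eq:attr}
\end{equation}
For $D\to0$ this becomes $(m'/m)e^{-\Delta}$, the large-distance form of the rigid-cluster estimate of Ref.~\cite{CGS}.

\section{Aggregation Dynamics}

We now ask how a cluster loses mass. Two particles in its tail can detach together if they sense each other more strongly than they sense the cluster. By Eq.~\eqref{eq:tails}, both must then be beyond the distance $r=\ln(\zeta m)$. The mean number of particles so far out is of order $m^{1-1/D}\ll1$. The density description fails there, but an expansion in the number of distant particles applies. The first term that allows an escape involves two of them.

Let $r+u_1<r+u_2$ be their positions. The outer particle has all the others on its left. The inner one feels the weight $e^{-u_1}$ from the cluster and $e^{u_1-u_2}$ from its partner. Equation~\eqref{eq:model} reduces to
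\begin{align}
\dot u_1&=\tanh(u_1-u_2/2)+\sqrt{2D}\,\xi_1,\nonumber\\
\dot u_2&=-1+\sqrt{2D}\,\xi_2,
\label{eq:pair}
\end{align}
with reflection at $u_1=u_2$. For $u_1\to-\infty$ both drifts equal $-1$, up to an error not exceeding $2e^{u_1}$. The two particles are then independent, and their stationary density must match
\begin{equation}
\rho_s(r+u_1)\rho_s(r+u_2)=\frac{a^2m^{2-2/D}}{\zeta^{2/D}}\,e^{-(u_1+u_2)/D}.
\label{eq:match}
\end{equation}
The Fokker-Planck equation for the pair is linear and does not contain $m$. The whole mass dependence of the escape current is therefore the prefactor in Eq.~\eqref{eq:match}.

We must check that the remaining coefficient is neither zero nor infinite. As long as $u_1<0$, the drift of either particle, located at $u$, lies between $-1$ and the function equal to $\tanh(u/2)$ for $u<0$ and to $-1$ for $u>0$. The pair is thus bracketed by two pairs of independent walkers. In both, the equilibrium weight of a walker is $e^{-u/D}$ times a factor between $1$ and $4^{1/D}$. The region $u_1>0$ has finite weight and is reached at a finite, nonzero rate.

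Farther out, the midpoint of the pair has the drift $-1/(1+e^{2u_1-u_2})$, which vanishes exponentially, and the pair becomes a free dimer. It then travels a distance $\ell\gg\ln m$ before being recaptured with the gambler's-ruin probability, proportional to $1/\ell$.

A cluster consequently sends dimers to a neighbor at distance $\ell$ at the rate $(D/2)\,c(m)/\ell$, where
\begin{equation}
c(m)=A\,m^{-\gamma},\qquad \gamma=\frac2D-2 .
\label{eq:vapor}
\end{equation}
The quantity $c(m)$ is the density of the dimer vapor that coexists with the cluster. The positive constant $A$ depends only on $D$, and its value will not be needed. Between two clusters the vapor density interpolates linearly between their values of $c$.

Equations~\eqref{eq:Dm} and \eqref{eq:vapor} define the late-time dynamics: clusters diffuse, merge on contact, and exchange dimers. When the masses are of order $M$, the gaps are of order $M/\bar\rho$, and the other processes are small for the following reasons.

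(i) The attraction \eqref{eq:attr} overcomes diffusion only within a distance of order $\ln M$. The passage of single particles over the midpoint of a gap, at a rate of order $Me^{-\Delta/2D}$, also has logarithmic range. On the scale $M$ both are contact effects.

(ii) A fragment of $k$ particles requires $k$ factors $\rho_s$ in Eq.~\eqref{eq:match}. Its rate carries the factor $m^{-k\gamma/2}$, so dimers dominate.

(iii) The vapor has density of order $M^{-\gamma}$, so it is dilute and holds a vanishing fraction of the mass. Four particles can separate only as two dimers, so binary collisions do not change its composition. It is undersaturated with respect to aggregates of mass $j\ll M$, because $c(j)\gg c(M)$, and these shrink rather than nucleate new clusters.

(iv) A dimer crosses a gap in a time of order $M^2$, much shorter than the times in Eq.~\eqref{eq:times} below. Transfers can be treated as instantaneous.

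(v) Absorbing a dimer shifts a cluster by about $2\psi(\infty)/\int\rho_s\phi_s=O(1/M)$. Even a doubling of the mass displaces it only by $O(1)$.

Each of the two remaining mechanisms has its own time scale. A cluster diffuses across a gap, or loses a finite fraction of its mass, in the respective times
\begin{equation}
t_{\rm diff}\sim\frac{M^3}{\kappa D\bar\rho^{\,2}},
\qquad
t_{\rm evap}\sim\frac{M^{2+\gamma}}{AD\bar\rho}.
\label{eq:times}
\end{equation}
Since $2+\gamma=2/D$, diffusion is faster for $D<2/3$ and evaporation is faster for $D>2/3$.

This comparison presupposes a single mass scale. It does not exclude that a few clusters run ahead of the rest, or that the exchange stalls among clusters of equal mass. Appendix B rules out both possibilities. There we place the cluster dynamics on a lattice and use the rates \eqref{eq:Dm} and \eqref{eq:vapor} for all masses, which alters only microscopic details. Let $n$ be the density of clusters, not counting the vapor, let $\bar c$ be the mean vapor density, and let $M^2=\langle\sum_im_i^3\rangle/N$. We prove that, for every $\gamma>0$ and every initial state with bounded masses and gaps,
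\begin{gather}
M(t)\asymp\frac1{n(t)}\asymp t^z,
\qquad z=\max\Big\{\frac13,\frac1{2+\gamma}\Big\},
\label{eq:bound1}\\
\frac1t\int_t^{2t}ds\,[n(s)+\bar c(s)]\asymp t^{2z-1}.
\label{eq:bound2}
\end{gather}
The symbol $\asymp$ denotes upper and lower bounds at large $t$. They hold up to constants for $\gamma>1$ and up to powers of $\ln t$ for $\gamma\le1$.

Inserting $\gamma=2/D-2$ in Eq.~\eqref{eq:bound1} gives Eq.~\eqref{eq:z}. The number $N_c$ measured in Ref.~\cite{CGS} counts groups of any size, including dimers. The finite resolution of that measurement affects only prefactors, because the tails \eqref{eq:tails} are exponential. Thus $N_c/L$ is of order $n+\bar c$, and Eq.~\eqref{eq:bound2} gives $z'=1-2z$, which is Eq.~\eqref{eq:zp}.

For $D<2/3$ the two exponents coincide. The noise enters the leading dynamics only through $\kappa D$, and the mass scale is $(\kappa D\bar\rho^{\,2}t)^{1/3}$. For $D>2/3$ almost all the particles still belong to large clusters, but almost all the clusters are dimers. The mean mass $M_c=N/N_c\sim t^{1-D}$ is then much smaller than $M\sim t^{D/2}$. The scaling form $M_c^{-2}f(m/M_c)$ of the mass distribution, which Ref.~\cite{CGS} verified at $D=0.05$, cannot hold in this range.

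As $D\to1$, the exponent $z'$ falls to zero while $z$ rises to $1/2$. The decrease agrees in direction with the simulations, which measured the spacing between all clusters. It reflects the accumulation of vapor, since the growth exponent of the large clusters increases with the noise.

The theory also suggests the origin of the value $0.2$. At low noise, Eq.~\eqref{eq:attr} closes a gap $\Delta$ between equal clusters in a time $e^\Delta/2$, whereas diffusion needs about $\bar\rho\Delta^3/(4\kappa D)$. For $D=0.05$ the two times cross at $\Delta\approx9$, $t\approx3\times10^3$ when $\bar\rho=1$, and at $\Delta\approx12$, $t\approx10^5$ when $\bar\rho=10$. At earlier times the spacing grows as $\ln t$. Its slope on a log-log plot is $1/\Delta$, which equals $0.2$ at five sensing distances. These are order-of-magnitude estimates, and they indicate how long a simulation must run before the exponent $1/3$ can emerge.

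Finally, one may let each particle sense itself by adding a constant to $\phi_i$. Single particles are then free beyond $r$, and only one factor $\rho_s$ appears in Eq.~\eqref{eq:match}. This gives $\gamma=1/D-1$ and $z=\max\{1/3,D/(1+D)\}$. The low-noise exponent is the same under either convention.

\section{Conclusions}

We have obtained the growth exponents of self-induced aggregation for all $0<D<1$. The direct attraction between clusters controls only a logarithmic transient. At late times the kinetics is driven by two effects of the discreteness of the population: the diffusion of whole clusters and the evaporation of pairs.

The second effect is a result of relative sensing. A cluster attracts a distant particle with a strength independent of its mass, but it holds a pair only up to a distance $\ln m$. The escape rate is therefore a power of $m$ with a noise-dependent exponent, and evaporation overtakes coalescence at $D=2/3$.

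We have not tested these predictions numerically. Equations~\eqref{eq:Dm} and \eqref{eq:vapor} can be checked on a single cluster, without waiting for coarsening. A mathematical proof of the reduction from particles to clusters remains open, as do the scaling functions and the precise logarithmic factors for $D\ge2/3$.

\appendix

\section{Stability of a cluster}

Here we prove that the profile \eqref{eq:profile} is linearly stable. Put $y=\tanh(x/p)$, $Q=\delta\rho/\rho_s$ and $P=\delta\phi/\phi_s$. The linearized equations are
$$
\partial_tQ=\frac{[\rho_s(DQ-P)']'}{\rho_s},
\qquad
Q=P-\frac{(\phi_s^2P')'}{2\rho_s\phi_s}.
$$
In the variable $y$ they read
\begin{equation}
\partial_tQ=\frac{T(DQ-P)}{p^2},
\qquad
Q=P-\frac{SP}{p(p+1)},
\label{eq:lin}
\end{equation}
with
\begin{align*}
T&=(1-y^2)\big[(1-y^2)\partial_y^2-(p+4)y\,\partial_y\big],\\
S&=(1-y^2)\partial_y^2-(2p+2)y\,\partial_y .
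\end{align*}

Let $R_k$ be the Gegenbauer polynomials orthogonal with weight $(1-y^2)^p$, normalized by $R_k(1)=1$. They satisfy \cite{Szego}
\begin{gather*}
SR_k=-k(k+2p+1)R_k,\\
yR_k=a_kR_{k+1}+(1-a_k)R_{k-1},
\end{gather*}
where $a_k=(k+2p+1)/(2k+2p+1)$. Since $D=p/(p+2)$, the choice $Q=R_k$ gives $DQ-P=Dh_kR_k$, with
$$
h_k=1-\frac{(p+1)(p+2)}{(k+p)(k+p+1)}.
$$
Note that $h_1=0$ and that $h_k>0$ for $k\ge2$.

The operator $T$ preserves parity and maps $y^k$ to a polynomial with leading term $k(k+p+3)y^{k+2}$. It is symmetric for the weight $(1-y^2)^{p/2}$. Its adjoint for the weight $(1-y^2)^p$ is therefore $(1-y^2)^{-p/2}\,T\,(1-y^2)^{p/2}$, which maps $y^k$ to a polynomial with leading term $(k+p)(k+2p+3)y^{k+2}$. By orthogonality, $TR_k$ contains only $R_k$ and $R_{k\pm2}$. It also vanishes at $y=1$, so for $k\ge2$
$$
TR_k=\alpha_k(R_{k+2}-R_k)+\beta_k(R_{k-2}-R_k).
$$
The two leading terms and the recurrence give
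\begin{align*}
\alpha_k&=k(k+p+3)\,a_ka_{k+1},\\
\beta_k&=(k+p-2)(k+2p+1)(1-a_k)(1-a_{k-1}),
\end{align*}
and both are positive.

For $Q=\sum_kq_kR_k$, Eq.~\eqref{eq:lin} is thus the master equation of a birth-and-death process. In the time $Dt/p^2$, the process jumps from $k$ to $k+2$ at rate $h_k\alpha_k$ and to $k-2$ at rate $h_k\beta_k$. The states $k=0$ and $k=1$ are absorbing. They represent a change of mass and a translation.

To obtain the decay, let $\mathcal A$ be the generator of the process. For large $k$ we have $\alpha_k+\beta_k\simeq k^2/2$ and $\alpha_k-\beta_k\simeq(p+3)k/2$, so that
$$
\mathcal A\,k^s\simeq s(s+p+2)\,k^s .
$$
The case $s=1$ excludes an escape to infinity in finite time. Now set $f_k=k^{-1/2}$ for $k\ge2$ and $f_0=f_1=0$. The case $s=-1/2$ gives $\mathcal Af\le-\omega f+C\mathbf 1_B$, with $\omega>0$ and a finite set $B=\{2,\dots,k_0\}$, $k_0\ge3$.

Let $\tau_k$ be the mean total time spent in $B$ starting from $k$, so that $\mathcal A\tau=-\mathbf 1_B$. It is bounded, because absorption is accessible from every state of $B$. Outside $B$ the function $f$ decreases on average, so $B$ is reached from $k>k_0$ with probability at most $f_k/f_{k_0}$. Hence $\tau\le C'f$. The function $V=f+C\tau$ is then comparable to $f$ and satisfies $\mathcal AV\le-\omega'V$ with $\omega'>0$.

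It follows that $\sum_{k\ge2}k^{-1/2}|q_k|$ decays exponentially whenever it is initially finite, as it is for smooth perturbations of compact support. Finally, $|R_k(y)|\le Ck^{-1/2}(1-y^2)^{-1/4}$ \cite{Szego}, and $\rho_s(1-y^2)^{-1/4}$ is bounded and integrable in $x$. Therefore $\delta\rho-\rho_s(q_0+q_1y)$ decays exponentially, both uniformly and in $L^1$.

\section{Bounds on the growth laws}

Here we prove Eqs.~\eqref{eq:bound1} and \eqref{eq:bound2}. We count mass in dimers. A ring of $L$ sites carries the total mass $N=\bar\rho L$, divided among $K$ clusters of integer masses $m_i\ge1$. The distance from cluster $i$ to cluster $i+1$ is $\ell_i\ge1$.

There are two moves. A cluster hops to each adjacent site at rate $d/m_i$, and merges with any cluster found there. It also sends one unit of mass to each neighboring cluster at rate $w(m_i)/\ell$, where $\ell$ is their distance and $w(m)=w_0m^{-\gamma}$. A cluster that loses its last unit disappears. The constants $d$, $w_0$ and $\gamma$ are positive, and the initial masses and gaps do not exceed a fixed number $m_0$.

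We write $n=\langle K\rangle/L$, which is nonincreasing, and $w_i=w(m_i)$. The linear interpolation $c_x$ of the values $w_i$ is the vapor profile up to a constant factor, and $\bar c=\langle\sum_xc_x\rangle/L$. Terms that vanish as $L\to\infty$ at fixed $t$ are dropped. Constants $C$ do not depend on $t$ or $L$, and $\lesssim$ is the one-sided version of $\asymp$.

\emph{Coarsening by diffusion.} Let $\Phi=\sum_i(1-e^{-\theta\ell_i})\le K$, with $\theta>0$. A gap that closes contributes zero to $\Phi$. When a cluster evaporates two gaps join, and $\Phi$ decreases. For $K\ge2$, hops change $\Phi$ at the mean rate
$$
-2d(\cosh\theta-1)\sum_i\frac{e^{-\theta\ell_{i-1}}+e^{-\theta\ell_i}}{m_i}.
$$
By the inequality of arithmetic and geometric means, this is at most $-2d\theta^2(K^2/N)e^{-\theta L/K}$. The function $u^2e^{-\theta/u}$ is increasing and convex, so
$$
\frac{d}{dt}\frac{\langle\Phi\rangle}{L}\le-\frac{2d\theta^2}{\bar\rho}\,n^2e^{-\theta/n}.
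$$
We integrate from $t$ to $2t$ with $\theta=n(2t)$, and obtain $t\,n(2t)^4\le Cn(t)$. The function $Y=t^{1/3}n$ therefore satisfies $Y(2t)^4\le CY(t)$, and $Y\le1$ for $t\le1$. By induction it is bounded:
\begin{equation}
n(t)\le Ct^{-1/3}.
\label{eq:up1}
\end{equation}

\emph{Coarsening by evaporation.} Start from any configuration with $K_0=2\nu L$ clusters. Let $P_t(\mathcal C)$ be the probability of a configuration $\mathcal C$. For $0<\lambda\le1$ define
$$
F(t)=\max_{K(\mathcal C)\ge\nu L}\lambda^{-K(\mathcal C)}P_t(\mathcal C).
$$
No move increases $K$, so all predecessors of the maximizing configuration are included in the maximum. The master equation at that configuration bounds $\dot F/F$ by the sum of three contributions.

First, hops without merging enter at a total rate not larger than the rate at which hops leave. Their net contribution is at most zero.

Second, a transfer from cluster $i$ across a gap $\ell$, with no disappearance, enters at a rate at most $w(m_i+1)/\ell$. The corresponding transfer leaves at rate $w(m_i)/\ell$. We have $w(m)-w(m+1)\ge\gamma w_0(2m)^{-\gamma-1}$. The inequality of the means then gives
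$$
\sum_i[w(m_i)-w(m_i+1)]\Big(\frac1{\ell_{i-1}}+\frac1{\ell_i}\Big)\ge2bL\nu^{\gamma+3},
$$
with $b=\gamma w_0(2\bar\rho)^{-\gamma-1}$. The net contribution is at most $-2bL\nu^{\gamma+3}$.

Third, mergers enter at a total rate at most $\sum_i2dm_i=2dN$, and disappearances at a rate at most $2w_0$ per empty site. These predecessors have one more cluster, so their contribution is at most $2\lambda L(d\bar\rho+w_0)$.

We choose $\lambda=b\nu^{\gamma+3}/(b+2d\bar\rho+2w_0)$. Then $\dot F\le-bL\nu^{\gamma+3}F$, with $F(0)=\lambda^{-K_0}$. For $\nu L\le K\le K_0$, the number of configurations with $K$ clusters is
$$
\binom LK\binom{N-1}{K-1}\le\Big(\frac{e^2\bar\rho}{\nu^2}\Big)^{K_0}.
$$
Summing over these configurations, we find
$$
\mathrm{Prob}\Big[K(t)\ge\frac{K_0}2\Big]\le
K_0\Big[\frac{e^2\bar\rho}{\lambda\nu^2}\,e^{-b\nu^{\gamma+2}t/2}\Big]^{K_0}.
$$
With probability tending to one, the number of clusters is thus halved within a time $C\nu^{-\gamma-2}\ln(1/\nu)$. The estimate holds for every starting configuration, so it can be applied again after each halving. The sum of the successive times is bounded by a constant times the last one, which gives
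\begin{equation}
n(t)\le C\,(t/\ln t)^{-1/(2+\gamma)}.
\label{eq:up2}
\end{equation}
Equations~\eqref{eq:up1} and \eqref{eq:up2} together give $n\lesssim t^{-z}$.

\emph{Dissipation.} For the opposite bounds we adapt the idea of Kohn and Otto \cite{KO,ORS} of controlling mass transport by energy dissipation. Let $U(m)=\sum_{j=1}^mw(j)$, extended linearly between integers, and $E=\langle\sum_iU(m_i)\rangle/L$. The function $U$ is concave, so mergers lower the energy. A transfer from $i$ to $j$ changes $\sum U$ by at most $w_j-w_i$. Hence $\dot E\le-\sigma$, where
$$
L\sigma=\Big\langle\sum_i\frac{(w_i-w_{i+1})^2}{\ell_i}\Big\rangle
=\Big\langle\sum_x(c_{x+1}-c_x)^2\Big\rangle .
$$
Moreover $w_0n\le E\le nU(\bar\rho/n)$, by concavity. The function $U$ is bounded for $\gamma>1$, logarithmic for $\gamma=1$, and of order $m^{1-\gamma}$ for $\gamma<1$. Since $z\min\{1,\gamma\}=1-2z$, in all cases
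\begin{equation}
w_0n\le E\lesssim t^{2z-1},
\qquad
\int_t^{2t}ds\,\sigma\lesssim t^{2z-1}.
\label{eq:diss}
\end{equation}

\emph{Transport.} Let $\mu_x(t)$ be the mass at site $x$, and $g_x$ the net mass that has crossed the bond from $x$ to $x+1$. Then
\begin{equation}
\mu_x(t)=\mu_x(0)+g_{x-1}-g_x .
\label{eq:cont}
\end{equation}
The hops of a cluster of mass $m$ at site $x$ change $\sum_xg_x^2$ at the mean rate
$$
\frac dm\big(2mg_x-2mg_{x-1}+2m^2\big)=2d\mu_x(0)\le2dm_0 .
$$
A transfer changes $g$ by one unit on every bond of a gap. All transfers together contribute
$$
2\sum_iw_i-2\sum_xg_x(c_{x+1}-c_x).
$$
For $G=\langle\sum_xg_x^2\rangle/L$, the Cauchy-Schwarz inequality gives $\dot G\le Cn+2\sqrt{\sigma G}$. With $G(0)=0$, this implies
$$
\sqrt{G(t)}\le\Big(C\int_0^tds\,n\Big)^{1/2}+2\int_0^tds\,\sqrt\sigma .
$$
By Eq.~\eqref{eq:diss}, $\int_s^{2s}\sqrt\sigma\lesssim s^z$. Summing over dyadic intervals yields
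\begin{equation}
G(t)\lesssim t^{2z}.
\label{eq:G}
\end{equation}

\emph{Cluster masses.} For real $g$ and $\mu\ge0$ one has $\mu^3\le4[(g+\mu)^3-g^3]$. We apply this to $g_x$ and $\mu_x(t)$, use Eq.~\eqref{eq:cont}, and sum around the ring:
\begin{align*}
\sum_im_i^3&\le4\sum_x\big\{[g_{x-1}+\mu_x(0)]^3-g_{x-1}^3\big\}\\
&\le12m_0\sum_x(|g_x|+m_0)^2 .
\end{align*}
Thus $M^2\le C(1+G)\lesssim t^{2z}$. On the other hand $N^3\le K^2\sum_im_i^3$ by H\"older's inequality, and Jensen's inequality then gives $M\ge\bar\rho/n$. We conclude that
$$
t^z\lesssim\bar\rho/n\le M\lesssim t^z,
$$
which is Eq.~\eqref{eq:bound1}.

\emph{Vapor density.} Multiplying Eq.~\eqref{eq:cont} by $c_x$ and summing by parts gives
$$
\sum_x\mu_x(0)c_x=\sum_im_iw_i-\sum_xg_x(c_{x+1}-c_x).
$$
The initial gaps are at most $m_0$, so
$$
\sum_xc_x\le m_0\sum_x\big[\mu_x(0)c_x+|c_{x+1}-c_x|\big].
$$
Since $mw(m)\le U(m)$, we obtain $\bar c\le C[E+\sqrt{\sigma(1+G)}]$. Equations~\eqref{eq:diss} and \eqref{eq:G} now give the upper bound in Eq.~\eqref{eq:bound2}.

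For $\gamma>1$ the lower bound follows from $n\gtrsim t^{-1/3}$. For $\gamma\le1$ we need a bound on the gaps. Inside a gap, Eq.~\eqref{eq:cont} shows that $g_x$ is nondecreasing and gains at least one unit every $m_0$ sites. Therefore $\sum_i\ell_i^3\le C\sum_x(1+g_x^2)$.

Now $\sum_xc_x=\sum_i\bar\ell_iw_i$, where the weights $\bar\ell_i=(\ell_{i-1}+\ell_i)/2$ add up to $L$. Jensen's inequality and $\bar\ell m^2\le\bar\ell^{\,3}+m^3$ give
$$
\bar c\ge w_0\Big\langle\frac1L\sum_i\bar\ell_im_i^2\Big\rangle^{-\gamma/2}
\ge\frac{(1+G)^{-\gamma/2}}{C}\gtrsim t^{-\gamma z}.
$$
For $\gamma\le1$ we have $\gamma z=1-2z$, and Eq.~\eqref{eq:bound2} is proved.

\end{document}
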